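\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\R{\mathbb R}\def\T{\mathbb T}
\def\Af{\mathbb A_f}\def\HC{\mathbb H^n_{\mathbb C}}
\def\OO{\mathcal O}\def\CC{\mathcal C}\def\PP{\mathcal P}\def\NN{\mathcal N}
\def\eps{\varepsilon}\def\Gi{\Gamma_\infty'}
\def\Tr{\operatorname{Tr}}\def\Nm{\operatorname{Nm}}\def\SL{\mathrm{SL}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Modular symbols with a single denominator]{Residual equidistribution of modular symbols with a single denominator on Picard modular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mazur and Rubin conjectured that the modular symbols with one large denominator equidistribute modulo a prime. We prove the analogous statement for Picard modular varieties of every complex dimension $n\ge3$, with a power saving and with no average over the denominator. More generally, we bound individual Kloosterman sums for any finite index subgroup of a Picard modular group, twisted by a unitary representation with no congruence part. Torsion classes and non-abelian quotients are included. The proof rests on a uniform spectral gap for tensor products of Hecke translates. The original conjecture, for modular curves, remains open.
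\end{abstract}
\maketitle

\section{Introduction}
A modular symbol is the value of a degree one cohomology class on a geodesic between two cusps. On a modular curve, the symbols from $\infty$ to $a/q$ determine the central values of the twists of an $L$-function by the characters of conductor $q$. It is therefore natural to study them one denominator at a time.

Mazur and Rubin made two predictions for a single denominator $q\to\infty$, see \cite{MR} and \cite[Conjecture B]{LS}: the symbols should be Gaussian, and they should equidistribute modulo $p$. The first was proved on average over $q$ by Petridis--Risager \cite{PR}, and recently for each $q$ by Kim--Lee \cite{KL}. The second was proved on average by Lee--Sun \cite{LS}. Constantinescu--Nordentoft \cite{CN} found an automorphic proof of the averaged statement and, with torsion classes in mind, extended it to real hyperbolic quotients of any dimension. They removed the average for some Eisenstein classes, which are trivial on a congruence subgroup. He--Yan \cite{HY} showed that every admissible residue occurs when $q$ is a large power of a fixed prime, and they conjecture equidistribution in noncongruence covers. We know of no Shimura variety on which a noncongruence class has been shown to equidistribute at every large denominator.

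In this paper we prove this for the Picard modular varieties of $\mathrm U(n,1)$ with $n\ge3$. We obtain:
\begin{enumerate}
\item joint equidistribution modulo $p$ at a single denominator, with a power saving;
\item the same bound for all finite-dimensional unitary representations without congruence part, also of noncongruence groups;
\item equidistribution in compact quotients of the fundamental group, independently of the position of the cusp.
\end{enumerate}
Modular curves are the case $n=1$ of this family. Our method does not reach $n=1$ or $n=2$, so we do not prove the conjecture of Mazur and Rubin itself. Section \ref{idea} explains the restriction.

\subsection{Results for modular symbols}
Let $E$ be an imaginary quadratic field with ring of integers $\OO$ and discriminant $D_E$. Throughout, $n\ge3$ and $m=n-1$. Fix positive integers $a_1,\dots,a_m$, and put $H(x,y)=\sum a_ix_i\bar y_i$ and $H(x)=H(x,x)$ on $E^m$. Give $V=E\oplus E^m\oplus E$ the Hermitian form
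\[
\ip{(a,x,c)}{(a',x',c')}=a\bar c'+c\bar a'-H(x,x').
\]
Let $G=\mathrm{SU}(V)$ and let $\Gamma_0\subset G(\Q)$ be the stabiliser of $L=\OO^{n+1}$. The cusp $\infty$ is the line through $e=(1,0,0)$, and $U$ denotes the unipotent radical of its stabiliser.

Let $\Gamma\subset\Gamma_0$ have finite index and put $\Gi=\Gamma\cap U(\Q)$. The \emph{denominator} of $\gamma$ is its lower left entry $c_\gamma=\ip{\gamma e}e$. For $c\in\OO\setminus\{0\}$ our outcome space is
\[
\Omega_\Gamma(c)=\{\gamma\in\Gi\backslash\Gamma/\Gi : c_\gamma=c\}.
\]
Suppose that $\Gamma$ contains the principal congruence subgroup of level $N_0$, where we may assume $2D_Ea_1\cdots a_m\mid N_0$. We call $c$ \emph{admissible} if it is the lower left entry of an element of the closure of $\Gamma$ in $G(\Af)$. This is a condition at the primes dividing $N_0$ only. Let $|c|_0^2$ be the largest divisor of $|c|^2$ composed of these primes.

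\begin{thm}\label{thm1}
Let $\Gamma$ be a congruence subgroup and $p$ a prime. Suppose that $\omega_1,\dots,\omega_k\in H^1(\Gamma,\Z/p\Z)$ vanish on $\Gi$, and that no non-trivial linear combination of them vanishes on a congruence subgroup. Then there is $\delta>0$ such that, for all $\mathbf a\in(\Z/p\Z)^k$ and all large admissible $c$ with $|c|_0\le|c|^\delta$,
\[
\frac{\#\{\gamma\in\Omega_\Gamma(c):(\omega_1(\gamma),\dots,\omega_k(\gamma))=\mathbf a\}}{\#\Omega_\Gamma(c)}=\frac1{p^k}+O(|c|^{-\delta}).
\]
\end{thm}

\begin{remark}
The classes need not be Hecke eigenclasses, nor lift to characteristic zero. Examples are plentiful. Some congruence subgroups have positive first Betti number \cite{Sh}, and Proposition \ref{fixed} then shows that these Betti numbers are unbounded. Since $b_1(\Gi)=2m$, a suitable $\Gamma$ has any desired number of independent integral classes vanishing on $\Gi$. Their reductions satisfy our hypothesis for all large $p$, because the closure of $\Gamma$ in $G(\Af)$ has finite abelianisation.
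\end{remark}

\subsection{Distribution in compact quotients}
The cusp $\gamma\infty$ is recorded by the point $\gamma e/c_\gamma$ of the Heisenberg group $\NN$, which is the boundary of complex hyperbolic space with $\infty$ removed (see Section \ref{geom}). Our main result is the following.

\begin{thm}\label{thm2}
Let $\Gamma\subset\Gamma_0$ be any subgroup of finite index, and let $\rho$ be a finite-dimensional unitary representation of $\Gamma$ that is trivial on $\Gi$. Suppose that $\rho$ has no non-zero vector fixed by $\Gamma\cap\Delta$, for any congruence subgroup $\Delta$. Then there is $\delta>0$ such that
\[
\Big\|\sum_{\gamma\in\Omega_\Gamma(c)}\rho(\gamma)\psi(\gamma\infty)\Big\|\ll_{\Gamma,\rho}|c|^{2n-2-\delta}
\]
for every $c\neq0$ and every function $\psi$ on $\Gi\backslash\NN$ with $|\psi|\le1$ and Lipschitz constant at most $|c|^{1/2}$.
\end{thm}

The sum has $O(|c|^{2n-2+\eps})$ terms. The next result shows that the saving is genuine.

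\begin{prop}\label{size}
Let $\Gamma$ be a congruence subgroup. If $c$ is admissible and $|c|/|c|_0$ is large enough, then $\#\Omega_\Gamma(c)\gg_\eps(|c|/|c|_0)^{2n-2-\eps}$.
\end{prop}

\begin{cor}\label{cor}
Let $\Gamma$ be a congruence subgroup and let $\pi$ be a homomorphism from $\Gamma$ to a compact group $\mathcal G$. Suppose that $\pi$ is trivial on $\Gi$ and that every congruence subgroup of $\Gamma$ has dense image. Let $|c|\to\infty$ through admissible values with $|c|_0=|c|^{o(1)}$. Then, for all continuous functions $F$ on $\mathcal G$ and $\psi$ on $\Gi\backslash\NN$,
\[
\frac1{\#\Omega_\Gamma(c)}\sum_{\gamma\in\Omega_\Gamma(c)}\Big(F(\pi(\gamma))-\int_{\mathcal G}F\Big)\psi(\gamma\infty)\longrightarrow0.
\]
\end{cor}

For instance, a real class which vanishes on $\Gi$ and takes an irrational value equidistributes modulo $1$ at a single denominator.

Section \ref{idea} outlines the argument. Section \ref{hecke} studies the Hecke action on representations of congruence subgroups. Section \ref{geom} counts configurations of cusps, and Section \ref{spec} contains the spectral estimates. The main results are proved in Section \ref{proofs}.

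\section{Idea of proof}\label{idea}
Take a character $\chi$ and put $N=|c|$. Double cosets with denominator $c$ correspond to orbits of pairs of isotropic vectors with $\ip wv=c$. If $f(\gamma w)=\chi(\gamma)f(w)$, the Weyl sum takes the form $\sum f(w)\overline{f(v)}$. Suppose that it is large.

The stabiliser of a pair $(v,w)$ is a unitary group in $m\ge2$ variables. Its $\ell$-adic unipotent elements permute the pairs, while replacing $f$ by a Hecke translate. So many translates of $f$ are biased on the same pairs. We collect $M$ of them into a vector $F$, where $M$ is a small power of $N$. Then $F(w)$ and $F(v)$ are correlated for many pairs.

Next we compare two close neighbours $w,w'$ of the same $v$. The vectors $F(w)$ and $F(w')$ are again correlated, and $|\ip w{w'}|\le R$ with $R$ slightly larger than $N^{2/3}$. A count of quadrilaterals shows that the pairs $(w,w')$ obtained in this way form a proportion at least $M^{-O(1)}$ of \emph{all} pairs with $|\ip w{w'}|\le R$.

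The denominator is no longer fixed, so spectral theory applies. We prove a uniform spectral gap for tensor products of distant Hecke translates. By a high moment estimate, the proportion of correlated pairs is then smaller than any prescribed power of $1/M$. This is a contradiction.

There are about $N^{2n}$ double cosets with $|c_\gamma|\le N$, and about $N^{2n-2}$ with $c_\gamma=c$. The second step needs the latter number to exceed the square root of the former, which happens exactly when $n\ge3$. For modular curves and for $n=2$, it is equal to the square root.

Several ingredients have well-known models. Playing an upper bound for close pairs against a large deviation estimate is Linnik's method, as presented in \cite{EMV}. Producing many exceptional vectors from one recalls \cite{SX}, and the square root threshold is that of Gromov's random groups \cite{Gr}. Lemma \ref{mozes} adapts an argument of Mozes \cite{Moz}. The use of the congruence subgroup property to separate Hecke translates goes back to Serre, Thompson and Berger \cite{Be}, and is combined with the metaplectic kernel in \cite{HY}.

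\section{Hecke translates of representations}\label{hecke}
Fix an odd prime $\ell\nmid a_1\cdots a_m$ that splits in $E$. We identify $G(\Q_\ell)$ with $\SL_{n+1}(\Q_\ell)$ so that the stabiliser $K_\ell$ of $L\otimes\Z_\ell$ is $\SL_{n+1}(\Z_\ell)$. A \emph{congruence subgroup} is a group $G(\Q)\cap K$ with $K\subset G(\Af)$ compact and open.

A \emph{germ} is a finite-dimensional unitary representation of a congruence subgroup, where two representations are identified if they become isomorphic on a smaller congruence subgroup. Every germ is a direct sum of irreducible germs, that is, of germs which stay irreducible on all congruence subgroups. The group $G(\Q)$ acts on germs by $(g\sigma)(\gamma)=\sigma(g^{-1}\gamma g)$, and each germ is fixed by a congruence subgroup. By strong approximation this extends to an action of $G(\Af)$ with open stabilisers. The action respects sums, tensor products and conjugates.

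We need three known results. Let $\T$ be the unit circle, and let $D=G(\Q)\cap(G(\Q_\ell)\times K^\ell)$, with $K^\ell$ compact and open away from $\ell$.
\begin{enumerate}
\item[(A)] Every homomorphism from $D$ to a compact Lie group is trivial on a congruence subgroup. Indeed its image is finite by superrigidity \cite[Theorem VIII.B]{Ma}, and the congruence kernel of $D$ is trivial \cite{Ra,PRa}.
\item[(B)] The group $H^2(\SL_{n+1}(\Q_\ell),\T)$ of topological central extensions is finite \cite{Moo}.
\item[(C)] A topological central extension of $G(\Af)$ by $\T$ that splits over $G(\Q)$ is split. This is the main theorem of \cite{PRa}, since $G(\R)$ is not simply connected.
\end{enumerate}

\begin{prop}\label{fixed}
The stabiliser in $G(\Q_\ell)$ of a non-trivial irreducible germ is compact.
\end{prop}
\begin{proof}
Proper open subgroups of $G(\Q_\ell)$ are compact \cite{Pr}. So we must show that an irreducible germ $\sigma$ fixed by $G(\Q_\ell)$ is trivial.

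Suppose that $\sigma$ is defined on $G(\Q)\cap K'_\ell K^\ell$, and form $D$ with this $K^\ell$. Each $g\in D$ fixes the germ. By Schur's lemma there is a unitary $T_g$, unique up to scalars, with $\sigma(g\gamma g^{-1})=T_g\sigma(\gamma)T_g^{-1}$ on some congruence subgroup. This gives a projective representation of $D$ extending $\sigma$. By (A), $\sigma$ is scalar on a congruence subgroup, hence one-dimensional.

Let $\mathcal E$ be the group of one-dimensional germs fixed by $G(\Q_\ell)$, and let $\chi\in\mathcal E$. Let $D'=D$, or $D'=G(\Q)$ if this group fixes $\chi$. Make $D'\times\T$ a topological group by taking as neighbourhoods of the identity the sets
\[
\{(\gamma,\chi(\gamma)z):\gamma\in\Delta,\ |z-1|<\eps\},
\]
with $\Delta$ a small congruence subgroup. The completion $X_\chi$ is a topological central extension of the closure of $D'$ in $G(\Af)$, and it splits over $D'$.

If $X_\chi$ is split, then $\chi$ is trivial. Indeed, there is then a continuous character $\nu$ of $D'\times\T$ with $\nu(1,z)=z$. On a small congruence subgroup we have $\nu(\gamma,\chi(\gamma))=1$ by continuity and $\nu(\gamma,1)=1$ by (A), so $\chi(\gamma)=1$.

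Take first $D'=D$, whose closure is $G(\Q_\ell)\times K^\ell$. The map $\gamma\mapsto(\gamma,\chi(\gamma))$ gives a splitting over $K^\ell$. Any splitting over $G(\Q_\ell)$ commutes with it, because $G(\Q_\ell)$ is perfect. Hence restricting $X_\chi$ to $G(\Q_\ell)$ gives an injective homomorphism $\mathcal E\to H^2(G(\Q_\ell),\T)$, and $\mathcal E$ is finite by (B). Each $G(\Q_p)$ acts on $\mathcal E$ and has no proper subgroup of finite index, as $G$ is isotropic. So $G(\Af)$ fixes $\mathcal E$ pointwise. We may now take $D'=G(\Q)$, and (C) shows that $\chi$ is trivial.
\end{proof}

\section{Geometry of the cusps}\label{geom}
\subsection{Coordinates}
Let $\CC$ be the set of isotropic vectors in $L$ whose coordinates generate $\OO$. Two elements of $\CC$ are either unit multiples of each other or have non-zero inner product. For $v\in\CC$ put
\[
\NN_v=\{u\in V\otimes\R:\ip uu=0,\ \ip uv=1\},
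\]
with the Cygan metric $|\ip u{u'}|^{1/2}$. The points of $\NN=\NN_e$ are the vectors $(\tau,\xi,1)$ with $\Tr\tau=H(\xi)$. The group $U(\R)$ acts simply transitively on $\NN$ by the isometries
\begin{equation}\label{heis}
(\tau,\xi)\mapsto(\tau+H(\xi,y)+t,\ \xi+y),\qquad\Tr t=H(y).
\end{equation}
A ball of radius $s$ has volume proportional to $s^{2n}$.

From now on $\Delta\subset\Gamma_0$ is a fixed neat principal congruence subgroup of level prime to $\ell$. It acts freely on pairs of non-proportional vectors of $\CC$, and the stabiliser $\Delta_v$ acts on $\NN_v$ as a cocompact lattice of translations. For a $\Delta$-invariant set $\mathcal A$ of tuples, $|\mathcal A|$ denotes its number of orbits.

There are finitely many orbits on $\CC$. By Witt's theorem we can therefore fix an integer $d\ge1$ with the following property. For each $v\in\CC$ there is an isometry $\iota$ of $V$ such that $\iota v=e$, $d\iota L\subset L$, and $\iota\Delta_v\iota^{-1}$ contains the group $U_d$ of translations \eqref{heis} with $y\in d\OO^m$ and $t\in d\OO$.

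Fix $c\ne0$ and put
\[
N=|c|,\qquad\PP=\{(v,w)\in\CC^2:\ip wv=c\}.
\]
Implied constants may depend on $E,H,\Delta$ and $\eps$. We use the standard fact that a positive definite integral quadratic form in $k\ge2$ variables represents $t\ge1$ in
\begin{equation}\label{reps}
\ll_{k,\eps}t^{k/2-1+\eps}
\end{equation}
ways, uniformly in the form. To see this, reduce the form, fix all but the first two coordinates, and apply the divisor bound.

\subsection{Pairs and triples}
\begin{lemma}\label{local}
Let $c_1\in\OO\setminus\{0\}$, let $N_1=|c_1|$, and let $q$ be the largest rational integer dividing $c_1$. There are $\ll N_1^{2m+\eps}/q$ classes $x\in(\OO/c_1)^m$ with $q\mid H(x)$. For $h\in\OO^m\setminus\{0\}$ and $b\in\OO$, the number which also satisfy $H(x,h)\equiv b\bmod c_1$ is
\[
\ll N_1^{2m-2+\eps}q^{-1}\gcd(H(h),N_1^2)\Nm(\mathfrak h)^{1/2},\qquad\mathfrak h=(c_1,\bar h_1,\dots,\bar h_m).
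\]
\end{lemma}
\begin{proof}
Write $\mathrm e(z)=\exp(2\pi iz)$ and $\mathrm e_E(z)=\mathrm e(\Tr(z/\sqrt{D_E}))$. The second count equals
\[
\frac1{qN_1^2}\sum_{s\bmod q}\ \sum_{x,t\bmod c_1}\mathrm e\Big(\frac{sH(x)}q\Big)\mathrm e_E\Big(\frac{t(H(x,h)-b)}{c_1}\Big).
\]
The inner sum is a quadratic Gauss sum on a group of order $N_1^{2m+2}$. Its absolute square is at most this order times the order of the radical, which consists of the $(x,t)$ with
\[
c_1\mid H(x,h),\qquad a_i\big(s\sqrt{D_E}\,\bar x_i/q+t\bar h_i/c_1\big)\in\OO\quad(1\le i\le m).
\]
Multiplying by $h_i$ and summing gives $c_1\mid tH(h)$. This leaves at most $\gcd(H(h),N_1^2)^2$ values of $t$.

Put $q_1=q/\gcd(s,q)$. If $t=0$, then $x$ is divisible by $q_1$ up to a bounded factor, and $c_1\mid H(x,h)$. There are $\ll(N_1/q_1)^{2m-2}\Nm\mathfrak h$ such $x$. So the inner sum is
\[
\ll N_1^{2m}q_1^{1-m}\gcd(H(h),N_1^2)\Nm(\mathfrak h)^{1/2}.
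\]
At most $q_1$ values of $s$ give each $q_1\mid q$, and $m\ge2$. The second bound follows. The first is the same computation without the variable $t$.
\end{proof}

\begin{lemma}\label{triples}
We have $|\PP|\ll N^{2n-2+\eps}$. Let $1\le R<N/d$ and $Y\ge1$. The number of orbits of triples $(v,w,w')$ with $(v,w),(v,w')\in\PP$, such that $r=\ip w{w'}$ satisfies $0<|r|\le R$ and the ideal $(r,c)$ has norm at least $Y$, is
\[
\ll N^{2n-4+\eps}R^nY^{-1/2}.
\]
\end{lemma}
\begin{proof}
Choose $\iota$ for $v$ and write $d\iota w=(a,x,c_1)$, where $c_1=dc$. Let $q$ be as in Lemma \ref{local}. Isotropy means $\Tr(a\bar c_1)=H(x)$, so $q\mid H(x)$. Given $x$, the entry $a$ lies in one coset of $\OO\cap c_1\sqrt{D_E}\,\Q$. By \eqref{heis}, each class of $x$ modulo $c_1$ thus accounts for $O(q)$ orbits of $U_d$. Lemma \ref{local} now gives the bound for $|\PP|$.

For a triple, write $d\iota(w-w')=(\alpha,h,0)$. Taking inner products with this vector and with $d\iota w$ gives
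\[
H(h)=d^2\Tr r,\qquad c_1\bar\alpha-H(x,h)=-d^2r.
\]
So $w,h,r$ determine $w'$. As $0<|r|<N/d$, we have $h\ne0$ and $\Tr r>0$.

For an ideal $\mathfrak a$, the form $H/\Nm\mathfrak a$ is integral on $\bar{\mathfrak a}^m$. Applying \eqref{reps} for each $\mathfrak a\mid c_1$ gives
\[
\sum_{H(h)=d^2\Tr r}\Nm(\mathfrak h)^{1/2}\ll N^\eps R^{m-1}.
\]
By Lemma \ref{local}, each $r$ therefore contributes $\ll N^{2m-2+\eps}R^{m-1}\gcd(\Tr r,N^2)$ orbits.

An ideal $\mathfrak b$ contains $\ll R\Nm(\mathfrak b)^{-1/2}$ elements of given trace with $0<|r|\le R$. Also $\sum_{1\le k\le2R}\gcd(k,N^2)\ll RN^\eps$. Summing over the $\mathfrak b\mid c$ of norm at least $Y$ finishes the proof.
\end{proof}

\subsection{Quadrilaterals}
\begin{lemma}\label{quad}
Let $Y\ge1$. Consider quadruples $(v,v',w,w')$ with $v\ne v'$ and $\{v,v'\}\times\{w,w'\}\subset\PP$, such that $r=\ip w{w'}$ satisfies $0<|r|\le N$ and $\Nm(r,c)\le Y$. They form $\ll Y^nN^{4n-8+\eps}$ orbits.
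\end{lemma}
\begin{proof}
We may restrict to a dyadic range $|r|\asymp R$, and we put $S=N^2/R$. Choose $\iota$ for $w$ and write
\[
\iota w'=\bar r\,u_0,\qquad\iota v=\bar c\,u,\qquad\iota v'=\bar c\,u',\qquad u_0,u,u'\in\NN.
\]
Then $\ip u{u_0}=\ip{u'}{u_0}=1/r$. So the translation taking $u_0$ to $(0,0,1)$ takes $u,u'$ to points $(1/r,\xi,1)$ and $(1/r,\xi',1)$, with $H(\xi)=H(\xi')=\Tr(1/r)$. Put
\[
s=\ip v{v'}=N^2H(\xi,\xi-\xi'),\qquad z=d\bar c\bar r\xi,\qquad h=d\bar c(\xi-\xi').
\]
Then $z,h\in\OO^m$, $h\ne0$, $0<|s|\ll S$, and
\begin{equation}\label{gram}
H(z)=d^2N^2\Tr r,\qquad H(z,h)=d^2\bar rs,\qquad H(h)=d^2\Tr s.
\end{equation}

Given $r,z,h$, the quadruple is determined by $u_0=(\tau_0,\xi_0,1)$. Let $\mathfrak b=(r,c)$. Since $d\bar ru_0$ and $d\bar cu$ are integral, $\xi_0$ lies in one coset of $(d\bar{\mathfrak b})^{-1}\OO^m$. Once $\xi_0$ is chosen, $\tau_0$ lies in one coset of $(d\bar{\mathfrak b})^{-1}\cap i\R$. Modulo $U_d$ this leaves $\ll Y^{m+1/2}$ possibilities. It remains to show that \eqref{gram} has $\ll N^{4m-4+\eps}$ solutions $(r,s,z,h)$.

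Split $z=(z',z'')$ and $h=(h',h'')$ according to $E^m=E^2\oplus E^{m-2}$. Since $H(z)\ll N^2R$ and $H(h)\ll S$, there are $\ll N^{4(m-2)}$ choices for $(z'',h'')$. Fix one.

If $h'=0$, then the non-zero number $\bar rs$ is determined, which leaves $\ll N^\eps$ pairs $(r,s)$. By \eqref{reps} there are $\ll(N^2R)^{1+\eps}$ choices for $z'$. This gives $\ll N^{3+\eps}$ solutions, which is enough.

Suppose $h'\neq0$, and fix $r,s$. This fixes $A=H(z')$, $b=H(z',h')$ and $C=H(h')>0$. Let $f$ be the largest rational integer dividing both $b$ and $C$. We claim that there are $\ll N^\eps f$ choices for $(z',h')$.

For $y\in E^2$ put $y^\perp=(-a_2\bar y_2,a_1\bar y_1)$, and let $b'=\det(h',z')$. Then
\[
Cz'=bh'+b'h'^\perp,\qquad a_1a_2|b'|^2=AC-|b|^2.
\]
So there are $\ll N^\eps$ choices for $b'$, and then $h'$ determines $z'$. Moreover $h'$ lies in the lattice
\[
\{y\in\OO^2: by+b'y^\perp\in C\OO^2\}.
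\]
Taking the inner product with $y$ shows that $C\mid bH(y)$ on this lattice. Hence $fH/C$ is an integral quaternary form on it, with value $f$ at $h'$. The claim follows from \eqref{reps}.

Finally we sum $f$ over $r$ and $s$. We have $f\le C\ll S$. For given $f$ and $r$, the condition $f\mid b$ confines $s$ to one coset of the ideal $f(f,d^2\bar r)^{-1}$. This ideal has norm $\ll S^2$, so there are $\ll S^2\Nm(f,r)/f^2$ values of $s$. Since $\sum_{0<|r|\ll R}\Nm(f,r)\ll R^2N^\eps$, we get
\[
\sum_{r,s}f\ll N^\eps R^2S^2\sum_{f\ll S}\frac1f\ll N^{4+2\eps}.\qedhere
\]
\end{proof}

\section{Twisted Laplacians}\label{spec}
\subsection{Spectral preliminaries}
Complex hyperbolic space $\HC$ is the set of lines spanned by vectors $P\in V\otimes\R$ with $\ip PP>0$. For $w\in\CC$ put $y_w(P)=\ip PP/|\ip Pw|^2$. We scale the metric so that $\log y_w$ has gradient of length one. Then $y_w^s$ has eigenvalue $s(n-s)$ for the positive Laplacian, and a ball of large radius $T$ has volume $\asymp\exp(nT)$.

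For a unitary representation $\sigma$ of a congruence subgroup $\Delta'$, consider the infimum of $\|\nabla u\|^2/\|u\|^2$ over all $\sigma$-equivariant functions $u$ on $\HC$. Norms are taken for the probability measure on $\Delta'\backslash\HC$. Let $\lambda(\sigma)$ be the infimum of these numbers as $\Delta'$ shrinks. It depends only on the germ and is invariant under $G(\Af)$. On a direct sum it is the minimum over the summands.

By property $(\tau)$ \cite{Cl}, the untwisted Laplacians of all congruence quotients have a common spectral gap. Since $|\nabla|u||\le|\nabla u|$, it follows that
\begin{equation}\label{kato}
\big\||u|-1\big\|\ll\|\nabla u\|\qquad\text{whenever }\|u\|=1,
\end{equation}
uniformly in $\Delta'$ and $\sigma$.

\subsection{Key lemmas}
\begin{lemma}\label{positive}
If the germ $\sigma$ has no trivial constituent, then $\lambda(\sigma)>0$.
\end{lemma}
\begin{proof}
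Let $k=\dim\sigma$ and let $\eta>0$ be small in terms of $k$. Suppose that $u_0,\dots,u_k$ are orthonormal and lie in the spectral subspace of $[0,\eta]$. By \eqref{kato} and polarisation, the pointwise Gram matrix of the $u_i$ is $L^1$-close to the identity. So it is invertible somewhere, which is impossible in dimension $k$.

These spectral subspaces therefore have dimension at most $k$. They grow as $\Delta'$ shrinks, so they stabilise. If $\lambda(\sigma)=0$, then $0$ is an eigenvalue for some $\Delta'$. The eigenfunction is constant and gives an invariant vector.
\end{proof}

\begin{lemma}\label{contract}
Let $\tau,\sigma_0,\dots,\sigma_k$ be germs with $\dim\tau=k$. If $\lambda(\sigma_i\otimes\tau)<\eta$ for all $i$, and $\eta$ is small in terms of $k$, then $\lambda(\sigma_i\otimes\bar\sigma_j)\le4k(k+1)\eta$ for some $i\neq j$.
\end{lemma}
\begin{proof}
On a common congruence subgroup, choose equivariant functions $u_i$ of norm one with $\|\nabla u_i\|^2<\eta$. Replace $u_i$ by $u_i/\max(1,|u_i|)$. This does not increase the gradient, and $|u_i|$ is $L^2$-close to $1$ by \eqref{kato}.

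View $u_i(P)$ as a linear map from the space of $\bar\sigma_i$ to that of $\tau$. Then $u_j^*u_i$ is equivariant for $\sigma_i\otimes\bar\sigma_j$, and $\|\nabla(u_j^*u_i)\|^2\le4\eta$. Pointwise, in Hilbert--Schmidt norms,
\[
\sum_{i,j}|u_j^*u_i|^2=\Big|\sum_iu_iu_i^*\Big|^2\ge\frac1k\Big(\sum_i|u_i|^2\Big)^2.
\]
The diagonal terms sum to at most $k+1$. Integrating gives $\sum_{i\ne j}\|u_j^*u_i\|^2\ge1$ for small $\eta$, and the lemma follows.
\end{proof}

\begin{lemma}\label{mozes}
Let $r\ge1$ and let $\sigma_1,\dots,\sigma_r$ be non-trivial irreducible germs. Let $(g_1,\dots,g_r)$ run through a sequence in $G(\Q_\ell)^r$ with $g_i^{-1}g_j\to\infty$ for all $i\ne j$. Then
\[
\liminf\lambda(g_1\sigma_1\otimes\dots\otimes g_r\sigma_r)>0.
\]
\end{lemma}
\begin{proof}
We use induction on $r$ and pass to subsequences freely. The case $r=1$ is Lemma \ref{positive}. Let $r\ge2$ and suppose that $\lambda\to0$. We may assume $g_1=1$. Put $k=\dim\sigma_1$.

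Choose an index $i_0\ge2$ and an off-diagonal matrix unit $Y$ that maximise $\|g_{i_0}^{-1}Yg_{i_0}\|$. We may take them constant along the sequence, and the maximum tends to infinity. Fix a large power $T$ of $\ell$, and choose $t\in\Q_\ell$ with $\|tg_{i_0}^{-1}Yg_{i_0}\|=T$. Then $\kappa=1+tY$ tends to $1$. We may assume that $g_i^{-1}\kappa g_i\to u_i=1+Z_i$ for each $i\ge2$. Here $Z_i^2=0$ and $\|Z_{i_0}\|=T$. By Proposition \ref{fixed}, if $T$ is large enough then none of $u_{i_0},u_{i_0}^2,\dots,u_{i_0}^k$ fixes $\sigma_{i_0}$.

Stabilisers are open. So, far along the sequence, $\kappa^a\sigma_1=\sigma_1$ and $\kappa^ag_i\sigma_i=g_iu_i^a\sigma_i$ for $0\le a\le k$ and $i\geq2$. As $\lambda$ is invariant under $\kappa^a$,
\[
\lambda\Big(\sigma_1\otimes\bigotimes_{i\ge2}g_iu_i^a\sigma_i\Big)\to0\qquad(0\le a\le k).
\]
Lemma \ref{contract} gives $a\ne b$ with
\[
\lambda\Big(\bigotimes_{i\ge2}g_i\big(u_i^a\sigma_i\otimes\overline{u_i^b\sigma_i}\big)\Big)\to0.
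\]
Hence there are irreducible constituents $\sigma_i'$ of $u_i^a\sigma_i\otimes\overline{u_i^b\sigma_i}$ such that $\lambda(\bigotimes_{i\ge2}g_i\sigma_i')\to0$. The germ $\sigma'_{i_0}$ is non-trivial, because $u_{i_0}^a\sigma_{i_0}$ and $u_{i_0}^b\sigma_{i_0}$ are distinct irreducible germs. Dropping the trivial factors contradicts the induction hypothesis.
\end{proof}

\begin{cor}\label{gap}
Let $\rho$ be a germ with no trivial constituent and let $j\ge1$. There are $\lambda_j,C_j>0$ with the following property. If $g_1,\dots,g_{2j}\in G(\Q_\ell)$, and some index $i$ satisfies $\|g_i^{-1}g_{i'}\|\ge C_j$ for all $i'\ne i$, then
\[
\lambda(g_1\rho\otimes\dots\otimes g_j\rho\otimes g_{j+1}\bar\rho\otimes\dots\otimes g_{2j}\bar\rho)\ge\lambda_j.
\]
\end{cor}
\begin{proof}
Otherwise take a sequence of counterexamples, with $i$ fixed, along which each quotient of two of the $g$'s converges or tends to infinity. Group together the indices with convergent quotients. Each group eventually contributes a translate of a fixed germ. The index $i$ forms a group by itself, and its germ has no trivial constituent. Decompose these germs into irreducibles and drop the trivial ones. This contradicts Lemma \ref{mozes}.
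\end{proof}

We now turn the gap into cancellation. Let $\Delta'\subset\Delta$ be a normal congruence subgroup. A sum $\sum^*$ over tuples of vectors means the sum over $\Delta'$-orbits, divided by $[\Delta:\Delta']$. We extend the notation $|\mathcal A|$ to $\Delta'$-invariant sets in the same way.

\begin{lemma}\label{average}
For $R\ge2$ there is a weight $\omega\ge0$ on $\Delta'\backslash\CC^2$, with $\omega(w,w')\gg1$ when $0<|\ip w{w'}|\le R$, that has the following property. If $f$ is a function on $\CC$ with $|f|\le1$, equivariant for a unitary representation $\sigma$ of $\Delta'$, then
\[
\sideset{}{^*}\sum_{w,w'}\omega(w,w')\,(f(w),f(w'))\ll R^{2n}.
\]
If $\lambda(\sigma)\ge\lambda_0>0$, the bound improves to $R^{2n-\theta}$, where $0<\theta\le1$ depends only on $\lambda_0$ and $n$. The implied constants do not depend on $\Delta'$, $\sigma$ or $f$.
\end{lemma}
\begin{proof}
For non-proportional $w,w'$ we have $y_wy_{w'}\le4/|\ip w{w'}|^2$, with equality on the geodesic joining them. So the horoballs $B_w=\{y_w>2\}$ and $B_{w'}$ are disjoint and lie at distance $2\log|\ip w{w'}|$. The function $u=\sum_wf(w)\mathbf 1_{B_w}$ is equivariant and bounded by $6$.

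Let $A$ be integration over balls of radius $T=2\log R+4$. Unfolding $(Au,u)$ gives the sum in the lemma, up to the factor $\operatorname{vol}(\Delta\backslash\HC)$. Here $\omega(w,w')$ is the volume of
\[
\{(P,P')\in B_w\times B_{w'}:\operatorname{dist}(P,P')\le T\}
\]
modulo the stabiliser of $(w,w')$. When $0<|\ip w{w'}|\le R$, this set contains a product of two unit balls.

Trivially $\|A\|\ll R^{2n}$. By Selberg's principle, $A$ is a function of the Laplacian, whose value at $s(n-s)$ is the integral of the spherical function over a ball of radius $T$. For $n/2\le\operatorname{Re}s\le n$ this integral is $\ll T\exp(T\operatorname{Re}s)$. The spectral theorem gives the second bound.
\end{proof}

\section{Proof of main results}\label{proofs}
\subsection{Averaging over Hecke translates}
Write $\Delta=G(\Q)\cap K_\ell K^\ell$ and $D=G(\Q)\cap(G(\Q_\ell)\times K^\ell)$. For $g\in G(\Q_\ell)$, strong approximation gives an element $[g]\in D\cap K_\ell g$, unique up to left multiplication by $\Delta$.

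Let $M$ be a power of $\ell$, and let $t$ run over $0,1/M,\dots,(M-1)/M$. A \emph{window} is a family of cosets $K_\ell(1+tX)$, where $X$ is a matrix over $\Z_\ell$ with $\|X\|=1$ and $X^2=0$. For each window we fix representatives $g_t=[1+tX]$. The cosets depend only on $X$ modulo $M^2$. So there are at most $M^A$ windows, where $A=2(n+1)^2$.

\begin{lemma}\label{window}
Let $\Phi$ be a $\Delta$-invariant function on $\PP$, extended by zero to $V^2$. Then
\[
\Big|\sum_{x\in\Delta\backslash\PP}\Phi(x)\Big|\le\sum_{x\in\Delta\backslash\PP}\ \max_{(g_t)}\Big|\frac1M\sum_t\Phi(g_tx)\Big|,
\]
where the maximum is over all windows.
\end{lemma}
\begin{proof}
The maximum is a $\Delta$-invariant function of $x$, since conjugation by $\Delta$ permutes the matrices $X$. It suffices to treat one set $\PP_0=\PP\cap K_\ell x_0$ with $x_0\in\PP$. The stabiliser $J$ of $x_0$ in $G(\Q_\ell)$ is isomorphic to $\SL_m(\Q_\ell)$. Since $m\ge2$, it contains a group $1+\Q_\ell X_0$ with $\|X_0\|=1$ and $X_0^2=0$.

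The set $Z=\{g\in G(\Q_\ell):gx_0\in D\PP\}$ is a countable union of cosets $gJ$. Give each of them the Haar measure for which $J\cap K_\ell$ has mass one. This measure on $Z$ is invariant under $D$ on the left and under $J$ on the right.

We have $G(\Q_\ell)=DK_\ell$ and $D\cap K_\ell=\Delta$. Also, a pair in $D\PP$ whose vectors are unimodular at $\ell$ lies in $\PP$. Hence a fundamental domain for $D\backslash Z$ is the union of the sets $\{k\in K_\ell:kx_0=x\}$, each of mass one, as $x$ runs over representatives of $\Delta\backslash\PP_0$.

The rule $\gamma k\mapsto\Phi(kx_0)$, for $\gamma\in D$ and $k\in K_\ell\cap Z$, defines a function on $D\backslash Z$. Its integral is unchanged by right translation by $h\in J$. This says that
\[
\sum_{x\in\Delta\backslash\PP_0}\Phi(x)=\sum_{x\in\Delta\backslash\PP_0}\int_{kx_0=x}\Phi\big([kh^{-1}k^{-1}]x\big)\,dk.
\]
Take $h=1-tX_0$ and average over $t$. For each $k$, the elements $k(1+tX_0)k^{-1}$ define a window.
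\end{proof}

\subsection{The bilinear estimate}
\begin{prop}\label{bilinear}
Let $\rho$ be a unitary representation of $\Delta$ on a finite-dimensional space $W$, whose germ has no trivial constituent. Let $f:\CC\to W$ and $\varphi_v:\NN_v\to W$, for $v\in\CC$, be bounded by $1$ and satisfy
\[
f(\gamma w)=\rho(\gamma)f(w),\qquad\varphi_{\gamma v}(\gamma u)=\rho(\gamma)\varphi_v(u)\qquad(\gamma\in\Delta).
\]
Suppose that each $\varphi_v$ has Lipschitz constant at most $N^{1/2}$. Then there is $\delta>0$, depending only on $\rho$, such that
\[
\sum_{(v,w)\in\Delta\backslash\PP}\big(f(w),\varphi_v(w/c)\big)\ll_\rho N^{2n-2-\delta}.
\]
\end{prop}
\begin{proof}
Put $B=4A+8$ and $j=2(n+1)B+2$. Let $\theta$ be given by Lemma \ref{average} for the constant $\lambda_j$ of Corollary \ref{gap}. Let $M$ be the largest power of $\ell$ not exceeding $N^{\theta/2j}$, and put
\[
\eta=M^{-1/16},\qquad R=N^{2/3}M^B.
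\]
Note that $M^B\le N^{1/16}$ and $R^\theta\ge M^j$. Also $N^\eps$ is an arbitrarily small power of $M$. We assume that $N$ is large and that the sum has absolute value at least $\eta N^{2n-2}$, and derive a contradiction. This proves the proposition with $\delta=\theta/32j$.

\emph{Step 1: one window.} Extend $f$ and $v\mapsto\varphi_v$ by zero outside $\CC$. For a window $(g_t)$, define functions with values in $W^M$ by
\[
F(w)=M^{-1/2}\big(f(g_tw)\big)_t,\qquad\Psi_v(u)=M^{-1/2}\big(\varphi_{g_tv}(g_tu)\big)_t.
\]
Both are bounded by $1$. Each $\Psi_v$ has Lipschitz constant at most $N^{1/2}$, because $g_t$ preserves the Cygan metrics. Choose a normal congruence subgroup $\Delta'\subset\Delta$ with $g_t\Delta'g_t^{-1}\subset\Delta$ for all windows. The components of $F$ and $\Psi$ are then $\Delta'$-equivariant, and the germ for the component $t$ is $(1-tX)\rho$.

We apply Lemma \ref{window} and the bound $|\PP|\ll N^{2n-2+\eps}$. The pairs where the maximum is below $\eta^2$ contribute at most $\frac12\eta N^{2n-2}$. So for some window, now fixed, the set
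\[
\mathcal Q=\{(v,w)\in\PP:|(F(w),\Psi_v(w/c))|\ge\eta^2\}
\]
satisfies $|\mathcal Q|\ge N^{2n-2}M^{-A-1}$.

\emph{Step 2: many correlated pairs.} Let
\[
\mathcal S=\{(w,w')\in\CC^2:0<|\ip w{w'}|\le R,\ |(F(w),F(w'))|\ge\eta^4/8\}.
\]
Partition the spaces $\NN_v$, compatibly with $\Delta$, into cells of diameter at most $R^{1/2}/N$. We can do this with $\ll(N^2/R)^n$ orbits of cells. On each cell, $\Psi_v$ varies by at most $(R/N)^{1/2}\le\eta^2/2$.

Suppose that a cell of $\NN_v$ contains $k$ points $w/c$ with $(v,w)\in\mathcal Q$. The corresponding vectors $F(w)$ all have inner product of size at least $\eta^2/2$ with one vector of norm at most $1$. By Cauchy--Schwarz,
\[
\sum_{w,w'}|(F(w),F(w'))|\ge k^2\eta^4/4.
\]
Distinct $w,w'$ in the cell satisfy $0<|\ip w{w'}|\le R$. So at least $k^2\eta^4/8-k$ of these pairs lie in $\mathcal S$.

We sum over the cells, using Cauchy--Schwarz again. The terms $-k$ are negligible, since
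\[
\eta^4|\mathcal Q|(R/N^2)^n\ge M^{-A-2}R^n/N^2\ge M^{3B-A-2}.
\]
This is where we use $n\ge3$. We obtain a set of triples $(v,w,w')$, with $(v,w),(v,w')\in\PP$ and $(w,w')\in\mathcal S$, of size
\[
\gg\eta^4|\mathcal Q|^2(R/N^2)^n\ge M^{-2A-3}N^{2n-4}R^n.
\]
Discard the triples with $\Nm(\ip w{w'},c)>M^B$. By Lemma \ref{triples} they number $\ll M^{-2A-4}N^{2n-4+\eps}R^n$. So the remaining set $\mathcal T$ satisfies the same lower bound.

By Lemmas \ref{triples} and \ref{quad}, the number of pairs of elements of $\mathcal T$ with the same $(w,w')$ is
\[
\ll N^{2n-4+\eps}R^n+M^{nB}N^{4n-8+\eps}\ll M^{nB}N^{4n-8+\eps}.
\]
Here we used $2n/3\le2n-4$. A last application of Cauchy--Schwarz gives
\begin{equation}\label{lower}
|\mathcal S|\gg\frac{|\mathcal T|^2}{M^{nB}N^{4n-8+\eps}}\gg R^{2n}M^{-(n+1)B}.
\end{equation}

\emph{Step 3: few correlated pairs.} For $\mathbf t=(t_1,\dots,t_{2j})$ put
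\[
f_{\mathbf t}(w)=\bigotimes_{i\le j}f(g_{t_i}w)\otimes\bigotimes_{i>j}\overline{f(g_{t_i}w)}.
\]
Then
\[
|(F(w),F(w'))|^{2j}=M^{-2j}\sum_{\mathbf t}\big(f_{\mathbf t}(w),f_{\mathbf t}(w')\big).
\]
We have $\|1+(t-t')X\|\ge|t-t'|_\ell$. So Corollary \ref{gap} applies to the germ of $f_{\mathbf t}$ unless every $t_i$ is within $\ell$-adic distance $C_j$ of some other entry of $\mathbf t$. There are only $O(M^j)$ such tuples, because their entries fall into at most $j$ clusters of bounded diameter.

Multiply by the non-negative weight of Lemma \ref{average} and sum over all $(w,w')$. This gives
\[
(\eta^4/8)^{2j}|\mathcal S|\ll R^{2n}(M^{-j}+R^{-\theta})\ll R^{2n}M^{-j}.
\]
Since $\eta^{8j}=M^{-j/2}$, we get $|\mathcal S|\ll R^{2n}M^{-j/2}=R^{2n}M^{-(n+1)B-1}$. For large $N$ this contradicts \eqref{lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $\xi,\xi'$ be unit vectors in the space of $\rho$. Put
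\[
f(w)=\sum_{\substack{\gamma\in\Gamma/\Gi\\ \gamma e=w}}\rho(\gamma)\xi,\qquad
\varphi_v(u)=\sum_{\substack{\gamma\in\Gamma/\Gi\\ \gamma e=v}}\overline{\psi(\gamma^{-1}u)}\,\rho(\gamma)\xi'.
\]
Both sums have boundedly many terms, and both functions are $\Gamma$-equivariant. Define functions with values in the induced representation $\tilde\rho$ of $\Gamma_0$ by
\[
\tilde f(w)(g)=f(gw),\qquad\tilde\varphi_v(u)(g)=\varphi_{gv}(gu)\qquad(g\in\Gamma_0).
\]
The germ of $\tilde\rho$ has no trivial constituent. Indeed, a vector fixed by a normal congruence subgroup $\Delta'$ takes values fixed by $\Gamma\cap\Delta'$. Unfolding gives
\[
\sum_{(v,w)\in\Delta\backslash\PP}\big(\tilde f(w),\tilde\varphi_v(w/c)\big)=[\Gamma_0:\Delta]\sum_{\gamma\in\Omega_\Gamma(c)}(\rho(\gamma)\xi,\xi')\,\psi(\gamma\infty).
\]
After dividing $\tilde f$ and $\tilde\varphi$ by a constant, we apply Proposition \ref{bilinear}.
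\end{proof}

\subsection{The size of the outcome space}
Let $G_H=\mathrm U(H)$, acting on the middle coordinates of $V$. We use the following form of property $(\tau)$, see \cite{Cl,COU} and \cite[\S3]{GMO}. There is $\theta>0$ such that, if an irreducible automorphic representation of $G_H$ does not factor through the determinant, then its spherical function at each unramified $p\nmid N_0$ is $\ll\|\mathrm{Ad}\,\mu\|_p^{-\theta}$. The implied constant is uniform.

\begin{proof}[Proof of Proposition \ref{size}]
Let $\tilde K\subset\mathrm U(V)(\Af)$ be the principal congruence subgroup of level $N_0$. Its rational points have determinant one, so they lie in $\Gamma$. Put $J=\tilde K\cap G_H(\Af)$ and $N'=|c|/|c|_0$. As $c$ is admissible, some coset $\gamma_0\tilde K$ with $\gamma_0\in\Gamma$ contains an element with lower left entry $c$.

Every $g\in\mathrm U(V)(\Af)$ with this entry is uniquely $un_c\mu u'$, where $u,u'\in U(\Af)$ and $n_c(a,x,c')=(c'/\bar c,x,ca)$. In block notation,
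\[
\mu=g_{22}-g_{21}g_{32}/c\in G_H(\Af).
\]
Let $\nu(\mu)$ be the number of double cosets of $\tilde K\cap U(\Af)$ among those $g\in\gamma_0\tilde K$ with lower left entry $c$ and middle part $\mu$. The function $\nu$ is bi-invariant under $J$. Strong approximation for $U$ gives
\begin{equation}\label{mass}
\#\Omega_\Gamma(c)\gg\sum_{\mu\in G_H(\Q)}\nu(\mu)=\sum_{J\mu J}\nu(\mu)\,\#(G_H(\Q)\cap J\mu J).
\end{equation}

Call $g$ \emph{good} if $x=g_{21}$ is non-zero modulo each prime $\mathfrak p\mid c$ with $\mathfrak p\nmid N_0$. In that case $ge$ is not proportional to $e$ modulo $\bar{\mathfrak p}$, so neither is $g^{-1}e$. This means that $g_{32}\not\equiv0\bmod\mathfrak p$. Thus $\mu$ has exactly one non-integral elementary divisor at $\mathfrak p$, of size $|c|_{\mathfrak p}^{-1}$. As $m\ge2$, it follows that $\prod_{p\nmid N_0}\|\mathrm{Ad}\,\mu\|_p\ge N'$.

The proportion of cosets in $J\mu J/J$ that contain a rational point is the normalised matrix coefficient at $\mu$ of the indicator function of $G_H(\Q)J$. Its terms coming from characters of the determinant are non-negative and include the constant term, because $\det\mu\in\det G_H(\Q)\cdot\det J$. For good $g$, the remaining terms are $O(N'^{-\theta+\eps})$ by the bound above. So for large $N'$ we have $\#(G_H(\Q)\cap J\mu J)\gg\#(J\mu J/J)$. By \eqref{mass}, $\#\Omega_\Gamma(c)$ is then at least a constant times the number of good double cosets, taken under $\tilde K\cap U(\Af)$ on the left and $J(\tilde K\cap U(\Af))$ on the right.

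This number is a product of local factors. At $p\mid N_0$ the factor is at least one. At $p\nmid N_0$, the group $\tilde K_p$ is transitive on unimodular isotropic vectors. So the factor is the number of $U(\Z_p)$-orbits of isotropic integral vectors $(a,x,c)$ with $x$ unimodular modulo $c$.

Let $p^k$ be the largest power of $p$ dividing $c$. Each $x\bmod c$ with $p^k\mid H(x)$ gives $p^k$ orbits. The form $H$ has at least $p^{2m-1}/2$ unimodular zeros modulo $p$, and they are smooth. By Hensel's lemma, the local factor is at least half the $p$-part of $|c|^{2m}$. It equals one if $p\nmid|c|^2$. The product is therefore $\gg N'^{2m-\eps}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1} and Corollary \ref{cor}}
For non-zero $\mathbf b\in(\Z/p\Z)^k$, the character $\mathrm e(\sum b_i\omega_i/p)$ satisfies the hypothesis of Theorem \ref{thm2}. Take $\psi=1$ and apply Fourier inversion on $(\Z/p\Z)^k$. The number of $\gamma\in\Omega_\Gamma(c)$ in the class $\mathbf a$ is then
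\[
p^{-k}\#\Omega_\Gamma(c)+O(|c|^{2n-2-\delta'})
\]
for some $\delta'>0$. Theorem \ref{thm1} follows from Proposition \ref{size}, with $\delta=\delta'/2n$.

In Corollary \ref{cor}, every non-trivial irreducible representation of $\mathcal G$ pulls back to a representation satisfying the hypothesis of Theorem \ref{thm2}. By the Peter--Weyl theorem it suffices to take for $F$ a matrix coefficient of such a representation, and by uniform approximation we may take $\psi$ Lipschitz. Theorem \ref{thm2} and Proposition \ref{size} finish the proof.\qed

\end{document}
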